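\documentclass[11pt, a4paper]{amsart}

\usepackage{amsfonts,amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand\H{\mathrm{H}}
\newcommand\eps{\varepsilon}
\newcommand\Alg{\operatorname{Alg}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\HKer}{HKer}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\image}{Im}

\numberwithin{equation}{section}

\title{The universal coefficient theorem for lazy cohomology:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the universal coefficient theorem of Bichon and Kassel,
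which relates the lazy cohomology of an arbitrary Hopf algebra to its lazy homology.
The proof uses neither faithful flatness nor the correspondence between Hopf subalgebras
and normal Hopf ideals, and it needs no computation with iterated coproducts of cochains.
\end{abstract}

\maketitle

\section*{Introduction}

The $2$-cocycles of a cocommutative Hopf algebra can be multiplied,
and their classes form Sweedler's second cohomology group~\cite{sw}.
For a general Hopf algebra~$H$ over a field~$k$ one keeps only the \emph{lazy} cocycles,
those that commute with the multiplication of~$H$.
Chen~\cite{ch} noticed that they form a group.
The resulting cohomology group, due to Schauenburg~\cite{sc},
was studied by Bichon and Carnovale~\cite{bc} as a Schur multiplier for Hopf algebras.
It can be defined with coefficients in any commutative algebra~$R$,
and is then denoted by~$\H^2_\ell(H,R)$.

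Bichon and Kassel~\cite{bk} constructed the matching homology:
two commutative Hopf algebras $\H_1^\ell(H)$ and~$\H_2^\ell(H)$,
together with an abelian group~$\Ext^1(H,R)$.
Their main result \cite[Th.~6.7]{bk} is an exact sequence
\begin{equation*}
1 \longrightarrow \Ext^1(H,R) \overset{\delta_{\#}}{\longrightarrow} \H^2_{\ell}(H,R)
\overset{\kappa}{\longrightarrow} \Alg(\H_2^{\ell}(H),R) \, ,
\end{equation*}
in which $\kappa$ is bijective when $R = k$ is algebraically closed.
Their proof, the only one we know of, has two parts.
The first is a series of verifications in Sweedler notation
\cite[Lemmas~4.10, 6.1, 6.5 and Props.~6.4, 6.6]{bk}, with up to eight tensor factors.
The second is an appeal to two theorems of Takeuchi on commutative Hopf algebras:
faithful flatness over Hopf subalgebras \cite[Th.~3.1]{ta72},
and the correspondence between Hopf subalgebras and normal Hopf ideals \cite[Th.~4.3]{ta72}.

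We prove the same theorem, with the same objects and maps, and dispense with both parts.
For the first, we drop the normalization of cochains and write the cocycle equation as
$L(\sigma) = M(\sigma)$, where $L$ and~$M$ are \emph{group homomorphisms}.
What is needed about the homology then follows from a single identity, namely~\eqref{key}.
For the second, Cramer's rule takes the place of Takeuchi's correspondence (Lemma~\ref{kernel}),
and writing a character as a quotient of two generic points takes the place of faithful flatness
(Lemma~\ref{extend}).
Apart from basic commutative algebra, up to the Nullstellensatz,
we rely only on the fact that a coalgebra is the union of its finite-dimensional subcoalgebras.
No result of~\cite{bk} is used.

The ingredients have a history.
Both lemmas are known statements: the first is a special case of \cite[Th.~4.3]{ta72},
and for the second see \cite[Chap.~III, \S~3, no.~7]{dg}.
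Our proof of the first is a matrix form of Chevalley's argument with semi-invariants
(see \cite[\S~5]{bo}, \cite[Chap.~16]{wa}), which becomes very short for a central subgroup.
Our proof of the second adapts the classical remark that an algebraic group is the product
of any two dense open subsets \cite[\S~1.3]{bo}.
Separating the even faces from the odd ones in a coboundary is standard \cite[\S~2.3]{ma},
and the commutation rules of Section~\ref{cochains} underlie \cite{ch,bc}.
Lazy cohomology has also been viewed through algebraic groups by Davydov, Etingof and Nikshych,
who showed that $\H^2_\ell(H,k)$ is an affine proalgebraic group when $k$ is algebraically closed
(\cite[Cor.~3.16]{den}; see also \cite[Prop.~2.2]{eg}).
Our contribution is to combine these ideas into a direct proof.

Section~\ref{prelim} fixes the notation and proves the two lemmas.
Section~\ref{cochains} deals with lazy cochains and lazy cohomology.
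In Section~\ref{homology} we recall the definitions of~\cite{bk}, check that they make sense,
and prove the theorem, together with its easy analogue in degree one.

\section{Notation and Preliminaries}\label{prelim}

We work over an arbitrary field~$k$, and the letter~$R$ always denotes a commutative $k$-algebra.
Coproducts are written $\Delta(x) = x_1 \otimes x_2$, counits~$\eps$, and antipodes~$S$.
For generalities on Hopf algebras we refer to~\cite{Sw}.

\subsection{Convolution groups}\label{convolution}

For a coalgebra~$C$, the space $\Hom(C,R)$ is an algebra with unit~$\eps$
for the convolution product $(fg)(x) = f(x_1)\, g(x_2)$.
Its group of units is denoted by~$\Reg(C,R)$.
Juxtaposition of maps always means convolution; composition is written~$\circ$.

If $B$ is a commutative Hopf algebra, then $S$ is an involutive algebra automorphism,
and the set $\Alg(B,R)$ of algebra morphisms is a subgroup of~$\Reg(B,R)$,
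with $\sigma^{-1} = \sigma \circ S$.
If $A$ is a second commutative Hopf algebra, then by Yoneda's lemma
any natural homomorphism $\Alg(A,R) \to \Alg(B,R)$ is composition with a Hopf algebra
morphism $B \to A$, namely the image of~$\id_A$.

Takeuchi's Hopf algebra~$F(C)$ \cite{ta} is the commutative algebra generated by symbols
$t(x)$ and~$t^{-1}(x)$, linear in $x \in C$, with the relations
$t(x_1)\, t^{-1}(x_2) = \eps(x) = t^{-1}(x_1)\, t(x_2)$;
its coproduct makes $t$ a coalgebra morphism.
This presentation says precisely that $f \mapsto f \circ t$ is a group isomorphism
\begin{equation}\label{free}
\Alg(F(C),R) \cong \Reg(C,R) \, .
\end{equation}

\subsection{Hopf kernels of cocentral morphisms}\label{hker}

Let $d : B \to A$ be a morphism of commutative Hopf algebras, and consider the algebra morphism
$$\rho : B \to B \otimes A\, , \qquad \rho(b) = b_1 \otimes d(b_2) \, .$$
We call $d$ \emph{cocentral} if $\rho(b) = b_2 \otimes d(b_1)$ for all~$b$.
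Its \emph{Hopf kernel} is then the subalgebra
$$K = \HKer(d) = \{ b \in B \ | \ \rho(b) = b \otimes 1 \} \, .$$
Cocentrality gives $\rho \circ S = (S \otimes S) \circ \rho$, so that $S(K) \subset K$.
For $b \in K$ we have $b_1 \otimes b_2 \otimes d(b_3) = b_1 \otimes b_2 \otimes 1$,
hence by cocentrality $b_1 \otimes d(b_2) \otimes b_3 = b_1 \otimes 1 \otimes b_2$.
These equalities put $\Delta(b)$ in $B \otimes K$ and in $K \otimes B$.
Thus $K$ is a Hopf subalgebra.

Both notions can be tested on points $\sigma \in \Alg(B,R)$ and $\mu \in \Alg(A,R)$.
If $\sigma$ always commutes with $\mu \circ d$, then $d$ is cocentral;
if moreover $\sigma\, (\mu \circ d)$ and~$\sigma$ always agree on~$b$, then $b \in K$.
To see this, take for $\sigma$ and~$\mu$ the two inclusions into $R = B \otimes A$.

\begin{lemma}\label{kernel}
Let $d : B \to A$ be cocentral, with Hopf kernel~$K$.
An element $\sigma$ of~$\Alg(B,R)$ coincides with~$\eps$ on~$K$
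if and only if it vanishes on~$\Ker(d)$.
\end{lemma}

\begin{proof}
If $b \in K$, then $b - \eps(b) \in \Ker(d)$, which proves the ``if'' part.

Conversely, suppose that $\sigma = \eps$ on~$K$.
Let $C \subset B$ be a finite-dimensional subcoalgebra with $C \cap \Ker(d) \neq 0$.
Extend a basis $e_1, \ldots, e_r$ of $C \cap \Ker(d)$ to a basis $e_1, \ldots, e_n$ of~$C$.
It suffices to show that $\sigma(e_j) = 0$ for $j \leq r$.
Write $\Delta(e_j) = \sum_i e_i \otimes m_{ij}$, so that
$\Delta(m_{ij}) = \sum_l m_{il} \otimes m_{lj}$ and $\eps(m_{ij}) = \delta_{ij}$.
Split the first $r$ columns of~$(m_{ij})$ into the blocks
$$P = (m_{ij})_{i \leq r, \, j \leq r} \quad\text{and}\quad Q = (m_{ij})_{i > r, \, j \leq r} \, .$$
Maps are applied to matrices entrywise.
For $j \leq r$ we have $0 = \Delta(d(e_j)) = \sum_{i>r} d(e_i) \otimes d(m_{ij})$,
and the $d(e_i)$ with $i>r$ are linearly independent.
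Hence $d(Q) = 0$. Setting $T = d(P)$, we obtain
$$\rho(P) = PT \quad\text{and}\quad \rho(Q) = QT$$
as matrices over $B \otimes A$.

Let $v = \det(P)$ and $g = \det(T) = d(v)$, and let $\adj$ denote the adjugate matrix. Then
$$\rho(v) = vg \quad\text{and}\quad
\rho\bigl(Q \adj(P)\bigr) = Q\,T \adj(T) \adj(P) = Q \adj(P)\, g \, .$$
Applying $d \otimes \id$ to the first equality gives $\Delta(g) = g \otimes g$, and $\eps(g) = 1$.
Therefore $S(g) = g^{-1}$ and $\rho(S(v)) = S(v)\, g^{-1}$.
It follows that the element $a = S(v)\, v$ and the entries of $X = S(v)\, Q \adj(P)$ lie in~$K$.
So $\sigma(a) = \eps(a) = 1$ and $\sigma(X) = \eps(X) = 0$.
Since $aQ = XP$, we conclude that $\sigma(Q) = 0$.
Finally, $\eps(e_i) = \eps(d(e_i)) = 0$ for $i \leq r$,
so that for $j \leq r$ the element $e_j = \sum_{i>r} \eps(e_i)\, m_{ij}$ is killed by~$\sigma$.
\end{proof}

\subsection{Extension of characters}

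The next lemma needs no finiteness hypothesis.

\begin{lemma}\label{extend}
Let $K$ be a Hopf subalgebra of a commutative Hopf algebra~$B$.
If $k$ is algebraically closed, then every $\chi \in \Alg(K,k)$ extends to an element of~$\Alg(B,k)$.
\end{lemma}

\begin{proof}
By Zorn's lemma it is enough to extend~$\chi$ to the Hopf subalgebra generated by $K$, $C$ and~$S(C)$,
where $C$ is a finite-dimensional subcoalgebra of~$B$.
We may thus assume that $B$ is finitely generated as a $K$-algebra.

Call an algebra morphism from~$K$ to a field~$\Omega$ \emph{generic}
if its kernel~$\mathfrak p$ is a minimal prime.
Such a morphism extends to~$B$ after enlarging~$\Omega$.
Indeed, $B$ has a prime~$\mathfrak q$ disjoint from the multiplicative set $K \setminus \mathfrak p$;
we have $\mathfrak q \cap K = \mathfrak p$ by minimality;
and the fields $\Omega$ and $\Frac(B/\mathfrak q)$ have a common extension over~$\Frac(K/\mathfrak p)$.

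Choose a generic $\xi : K \to \Omega$.
The product $\chi\xi$ is generic too,
being the composite of~$\xi$ with the algebra automorphism $a \mapsto \chi(a_1)\, a_2$ of~$K$.
Enlarging $\Omega$, we extend $\chi\xi$ and~$\xi$ to elements $\alpha$ and~$\beta$ of~$\Alg(B,\Omega)$.
Then $\gamma = \alpha\beta^{-1}$ extends~$\chi$.
As $\gamma(K) = k$, the nonzero $k$-algebra~$\gamma(B)$ is finitely generated.
The Nullstellensatz provides an algebra morphism $\gamma(B) \to k$,
and its composite with~$\gamma$ is the required extension.
\end{proof}

\section{Lazy Cochains}\label{cochains}

From now on $H$ is an arbitrary Hopf algebra.
Brackets will indicate the variables to which a map is applied.
For $\varphi \in \Hom(H,R)$, the maps $\varphi[1]$, $\varphi[2]$, $\varphi[12]$ send $x \otimes y$ to
$\varphi(x)\eps(y)$, $\eps(x)\varphi(y)$, $\varphi(xy)$, respectively.
We use the same convention on~$H^{\otimes 3}$; for instance, if $\sigma \in \Hom(H^{\otimes 2},R)$, then
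$$\sigma[1,2](x \otimes y \otimes z) = \sigma(x \otimes y)\, \eps(z)\, , \qquad
\sigma[1,23](x \otimes y \otimes z) = \sigma(x \otimes yz) \, .$$
Each bracket is composition with a coalgebra morphism, so it preserves products and inverses.

\subsection{The groups $G_1$ and $G_2$}\label{groups}

Linear maps $\mu : H \to R$ and $\sigma : H^{\otimes 2} \to R$ are \emph{lazy} if
$$\mu(x_1) \otimes x_2 = \mu(x_2) \otimes x_1 \quad\text{and}\quad
\sigma(x_1 \otimes y_1) \otimes x_2y_2 = \sigma(x_2 \otimes y_2) \otimes x_1y_1$$
for all $x,y \in H$.
Apply a linear map $H \to R$ to the second tensor factor and multiply in~$R$.
This gives two commutation rules, valid for all $\varphi \in \Hom(H,R)$ and $\tau \in \Hom(H^{\otimes 2},R)$.
\begin{itemize}
\item[(C1)] A lazy~$\mu$ is central in $\Hom(H,R)$,
and $\mu[i]$ is central in $\Hom(H^{\otimes n},R)$ for $1 \leq i \leq n$.
\item[(C2)] A lazy~$\sigma$ commutes with~$\varphi[12]$.
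Moreover, $\sigma[1,2]$ commutes with~$\tau[12,3]$, and $\sigma[2,3]$ commutes with~$\tau[1,23]$.
\end{itemize}
Conversely, since linear forms separate points, $\mu$ is lazy if it commutes with all $\varphi \in H^*$,
and $\sigma$ is lazy if it commutes with all the corresponding~$\varphi[12]$.
So for $i = 1,2$ the lazy maps form a centralizer in $\Hom(H^{\otimes i},R)$,
hence a subalgebra containing the inverses of its invertible elements.
We write $G_i(R)$ for the group of invertible lazy maps; no normalization is imposed.

As in \cite[Sect.~3]{bk}, let $H^{[1]}$ and~$H^{[2]}$ be the quotients of $H$ and~$H^{\otimes 2}$
by the subspaces $U_1$ and~$U_2$ spanned respectively by
$$\varphi(x_1)\, x_2 - \varphi(x_2)\, x_1 \quad\text{and}\quad
\varphi(x_1y_1)\, x_2 \otimes y_2 - \varphi(x_2y_2)\, x_1 \otimes y_1$$
for $x,y \in H$ and $\varphi \in H^*$.
A map is lazy exactly when it vanishes on~$U_i$.
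In particular, the linear forms vanishing on~$U_i$ form a subalgebra, which means that $U_i$ is a coideal.
Thus $H^{[i]}$ is a coalgebra and $G_i(R) = \Reg(H^{[i]},R)$.
Setting $F_i = F(H^{[i]})$, we use~\eqref{free} to identify
\begin{equation}\label{represent}
G_i(R) = \Alg(F_i,R) \qquad (i = 1,2) \, .
\end{equation}
We write $t(x)$ and $t(x \otimes y)$ for the generators given by the classes of $x$ and~$x \otimes y$.

\subsection{Coboundaries and cocycles}

For $\mu \in G_1(R)$ and $\sigma \in G_2(R)$, put
$$\partial\mu = \mu[1]\, \mu[2]\, \mu[12]^{-1}\, , \qquad
L(\sigma) = \sigma[2,3]\, \sigma[1,23]\, , \qquad
M(\sigma) = \sigma[1,2]\, \sigma[12,3] \, .$$

\begin{lemma}\label{faces}
(a) The map $\partial$ is a homomorphism from $G_1(R)$ to the center of~$G_2(R)$.

(b) The maps $L$ and~$M$ are homomorphisms from $G_2(R)$ to $\Reg(H^{\otimes 3},R)$,
and $L \circ \partial = M \circ \partial$.
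\end{lemma}

\begin{proof}
(a) By~(C1), each of $\mu[1]$, $\mu[2]$, $\mu[12]$ commutes with all~$\varphi[12]$, hence lies in~$G_2(R)$.
The first two are central in~$G_2(R)$ by~(C1) and the third by~(C2).
All three depend multiplicatively on~$\mu$.

(b) The first assertion is immediate from~(C2). By~(C1), both
$$L(\partial\mu) = \mu[2]\, \mu[3]\, \mu[23]^{-1}\, \mu[1]\, \mu[23]\, \mu[123]^{-1}$$
and
$$M(\partial\mu) = \mu[1]\, \mu[2]\, \mu[12]^{-1}\, \mu[12]\, \mu[3]\, \mu[123]^{-1}$$
reduce to $\mu[1]\, \mu[2]\, \mu[3]\, \mu[123]^{-1}$.
\end{proof}

Consequently, $Z(R) = \{ \sigma \in G_2(R) \ | \ L(\sigma) = M(\sigma) \}$ is a group,
and $\partial G_1(R)$ is a central subgroup of it.
Written out, $L(\sigma) = M(\sigma)$ is the cocycle equation
\begin{equation}\label{cocycle}
\sigma(y_1 \otimes z_1)\, \sigma(x \otimes y_2z_2) = \sigma(x_1 \otimes y_1)\, \sigma(x_2y_2 \otimes z) \, .
\end{equation}

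\subsection{Lazy cohomology}

The usual definitions involve normalized cochains.

\begin{definition}[\cite{bc,bk}]
The group $\H^1_\ell(H,R)$ consists of the algebra morphisms in~$G_1(R)$.
The group $\H^2_\ell(H,R)$ is the quotient of
$$Z^2_\ell(H,R) = \{ \sigma \in Z(R) \ | \ \sigma(x \otimes 1) = \eps(x) = \sigma(1 \otimes x)
\text{ for all } x \in H \}$$
by $B^2_\ell(H,R) = \{ \partial\mu \ | \ \mu \in G_1(R), \ \mu(1) = 1 \}$.
\end{definition}

\begin{lemma}\label{normalize}
The inclusion $Z^2_\ell(H,R) \subset Z(R)$ induces an isomorphism
$$\H^2_\ell(H,R) \cong Z(R)/\partial G_1(R) \, ,$$
whose inverse is induced by $\sigma \mapsto \sigma(1 \otimes 1)^{-1} \sigma$.
\end{lemma}

\begin{proof}
Let $\sigma \in Z(R)$.
The scalar $c = \sigma(1 \otimes 1)$ is invertible, and so is the map $u : x \mapsto \sigma(x \otimes 1)$.
For $y = z = 1$, Equation~\eqref{cocycle} reads $cu = uu$, whence $u = c\eps$.
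Taking $x = y = 1$ gives in the same way $\sigma(1 \otimes z) = c\eps(z)$.
Since $\partial(c\eps) = c\eps$, the element $c^{-1}\sigma$ belongs to~$Z^2_\ell(H,R)$
and is congruent to~$\sigma$ modulo~$\partial G_1(R)$.
Lastly, $(\partial\mu)(1 \otimes 1) = \mu(1)$,
so that $Z^2_\ell(H,R) \cap \partial G_1(R) = B^2_\ell(H,R)$.
\end{proof}

\section{The Lazy Homology Hopf Algebras}\label{homology}

\subsection{The Hopf algebra $\H_1^\ell(H)$ and the group $\Ext^1(H,R)$}

The homomorphism~$\partial$ is natural in~$R$.
By~\eqref{represent} there is therefore a Hopf algebra morphism $d_2 : F_2 \to F_1$
such that $\partial\mu = \mu \circ d_2$.
Taking $\mu = \id$ gives
$$d_2\bigl(t(x \otimes y)\bigr) = t(x_1)\, t(y_1)\, t^{-1}(x_2y_2) \, ,$$
so this is the morphism called~$d_2$ in~\cite{bk}.
It is cocentral by Lemma~\ref{faces}\,(a). We set
$$K = \HKer(d_2) \subset F_2 \quad\text{and}\quad D = \image(d_2) \subset F_1 \, .$$
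The groups $G_1(R)$ are abelian by~(C1), so $F_1$ and its Hopf subalgebra~$D$ are cocommutative.

\begin{definition}[\cite{bk}]
The algebra $\H_1^\ell(H)$ is the quotient of~$F_1$ by the relations $t(xy) = t(x)\, t(y)$.
The abelian group $\Ext^1(H,R)$ is the cokernel of the restriction map $\Alg(F_1,R) \to \Alg(D,R)$.
\end{definition}

\begin{proposition}[{\cite[Th.~4.4]{bk}}]
The algebra $\H_1^\ell(H)$ is a quotient Hopf algebra of~$F_1$, and
$\Alg(\H_1^\ell(H),R) \cong \H^1_\ell(H,R)$.
\end{proposition}

\begin{proof}
By~\eqref{represent}, $\Alg(\H_1^\ell(H),R)$ is the set of multiplicative $\mu \in G_1(R)$.
This set is the subgroup~$\Ker(\partial)$ for every~$R$, so the defining ideal is a Hopf ideal.
For such a~$\mu$, the invertible idempotent $\mu(1)$ equals~$1$; thus the subgroup is~$\H^1_\ell(H,R)$.
\end{proof}

\subsection{The Hopf algebra $\H_2^\ell(H)$}

The identity of~$F_2$ corresponds to the element $t \in G_2(F_2)$.
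Let $d_3 = L(t)\, M(t)^{-1} \in \Hom(H^{\otimes 3},F_2)$. Explicitly,
$$d_3(x \otimes y \otimes z) = t(y_1 \otimes z_1)\, t(x_1 \otimes y_2z_2)\,
t^{-1}(x_2y_3 \otimes z_3)\, t^{-1}(x_3 \otimes y_4) \, ,$$
which is the formula of~\cite{bk}; we shall not need it.
For every $\sigma \in \Alg(F_2,R) = G_2(R)$ we have
\begin{equation}\label{value}
\sigma \circ d_3 = L(\sigma)\, M(\sigma)^{-1} \, .
\end{equation}
Let $I \subset F_2$ be the image of the linear map $d_3 - \eps$.

\begin{lemma}\label{coideal}
(a) An element $\sigma \in G_2(R)$ vanishes on $I + S(I)$ if and only if $\sigma \in Z(R)$.

(b) The space $I$ is contained in~$K$ and is a coideal of~$K$.
\end{lemma}

\begin{proof}
(a) By~\eqref{value}, $\sigma$ vanishes on~$I$ if and only if $\sigma \in Z(R)$.
Hence it vanishes on~$S(I)$ if and only if $\sigma^{-1} \in Z(R)$, which is the same condition.

(b) Since $L$ and~$M$ are homomorphisms, \eqref{value} gives
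\begin{equation}\label{key}
(\sigma\tau) \circ d_3 - \sigma \circ d_3 = L(\sigma)\, (\tau \circ d_3 - \eps)\, M(\sigma)^{-1}
\end{equation}
for all $\sigma, \tau \in G_2(R)$.
The right-hand side is zero for $\tau = \partial\mu = \mu \circ d_2$.
By Section~\ref{hker}, $d_3$ takes its values in~$K$, and so $I \subset K$.

Now take $R = F_2 \otimes F_2$, with $\sigma(b) = b \otimes 1$ and $\tau(b) = 1 \otimes b$,
so that $\sigma\tau = \Delta$.
On the right-hand side of~\eqref{key}, the outer factors take values in $F_2 \otimes 1$
and the middle one in $1 \otimes I$.
Thus $\Delta(a) - a \otimes 1 \in F_2 \otimes I$ for all $a \in I$.
This element also lies in $K \otimes K$, hence in $K \otimes I$.
Finally, $\eps(I) = 0$ by~(a).
\end{proof}

Since $S^2 = \id$, it follows that $I + S(I)$ generates a Hopf ideal of~$K$.

\begin{definition}[\cite{bk}]
The Hopf algebra $\H_2^\ell(H)$ is the quotient of~$K$ by the ideal generated by $I + S(I)$.
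\end{definition}

We regard $\Alg(\H_2^\ell(H),R)$ as a subgroup of~$\Alg(K,R)$.
Lemma~\ref{coideal}\,(a) then says that for $\sigma \in G_2(R)$,
\begin{equation}\label{preimage}
\sigma \in Z(R) \iff \sigma|_K \in \Alg(\H_2^\ell(H),R) \, .
\end{equation}

\subsection{The universal coefficient theorem}

For $f \in \Alg(D,R)$, define $\delta f \in \Hom(H^{\otimes 2},R)$ as in~\cite{bk} by
$$(\delta f)(x \otimes y) = f \Bigl( d_2 \bigl( t(x \otimes y)\, t^{-1}(1 \otimes 1) \bigr) \Bigr) \, .$$
In other words, $\delta f = \sigma(1 \otimes 1)^{-1} \sigma$, where $\sigma = f \circ d_2 \in G_2(R)$.

\begin{theorem}[{\cite[Th.~6.7]{bk}}]
Let $H$ be a Hopf algebra over a field~$k$ and $R$ a commutative $k$-algebra.
The maps $f \mapsto \delta f$ and $\sigma \mapsto \sigma|_K$ induce group homomorphisms
$\delta_{\#}$ and~$\kappa$ forming an exact sequence
$$1 \longrightarrow \Ext^1(H,R) \overset{\delta_{\#}}{\longrightarrow} \H^2_{\ell}(H,R)
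\overset{\kappa}{\longrightarrow} \Alg(\H_2^{\ell}(H),R) \, .$$
When $k$ is algebraically closed, $\Ext^1(H,k)$ is trivial and $\kappa$ is an isomorphism
$$\H^2_\ell(H,k) \cong \Alg(\H_2^\ell(H),k) \, .$$
\end{theorem}

\begin{proof}
Let $N(R)$ be the set of elements of~$G_2(R)$ that vanish on~$\Ker(d_2)$.
The homomorphism $f \mapsto f \circ d_2$ maps $\Alg(D,R)$ isomorphically onto~$N(R)$,
and it sends the restriction of $\mu \in \Alg(F_1,R)$ to~$\partial\mu$. Hence
$$\Ext^1(H,R) \cong N(R)/\partial G_1(R) \, .$$
Consider the restriction homomorphism $G_2(R) \to \Alg(K,R)$.
Its kernel is~$N(R)$ by Lemma~\ref{kernel},
and the preimage of the subgroup $\Alg(\H_2^\ell(H),R)$ is~$Z(R)$ by~\eqref{preimage}.
We thus have an exact sequence
$$1 \longrightarrow N(R) \longrightarrow Z(R) \longrightarrow \Alg(\H_2^\ell(H),R) \, .$$
Divide $N(R)$ and~$Z(R)$ by their central subgroup~$\partial G_1(R)$.
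By Lemma~\ref{normalize}, the result is the sequence of the theorem, with the stated maps.

Now let $k$ be algebraically closed.
Lemma~\ref{extend}, applied to $D \subset F_1$, shows that $\Ext^1(H,k)$ is trivial;
so $\kappa$ is injective.
Applied to $K \subset F_2$, it shows that every element of $\Alg(\H_2^\ell(H),k)$
is the restriction of some $\sigma \in G_2(k)$.
By~\eqref{preimage} we have $\sigma \in Z(k)$; so $\kappa$ is surjective.
\end{proof}

\end{document}
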